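# Cactus Ranks of Direct Sums of Homogeneous Polynomials

Claude

*Autonomous unpublished manuscript*

## Abstract

The cactus rank of a form is the least length of a finite scheme apolar to it. We settle Strassen's additivity problem for this rank. In every degree $d\ge 3$ we write down forms $f$ and $g$, in independent sets of variables, whose cactus ranks add up to more than the cactus rank of $f+g$. The ratio is bounded away from $1$ for fixed $d$, and the same forms show that smoothable rank is not additive.

In the other direction, we attach to a form $f$ a number $\rho(f)$, defined by matrices of linear forms. It bounds the cactus rank from below, and cactus rank is additive on forms that attain it. This gives the cactus rank of every sum of coprime monomials. Finally, we show that for tensors of order $d$ additivity can fail by a factor $2^{d-o(d)}$, and never by more than $2^d$.

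# Chapter 1. Introduction

The rank of a quadratic form is the rank of its matrix. Ranks therefore add when we add quadratic forms in independent sets of variables. In higher degrees the rank has several generalizations. The *Waring rank* of a form $f$ is the least number of points in a reduced scheme apolar to $f$. If we allow limits of reduced schemes we get the *smoothable rank* $\operatorname{sr}(f)$, and if we allow all finite schemes we get the *cactus rank* $\operatorname{cr}(f)$, see [IK], [RS] and [BB]. Cactus rank is also what limits the determinantal lower bounds for the other ranks, see [Ga] and [Bu].

Strassen [St] conjectured that the rank of tensors is additive under direct sums. We consider the version of his problem studied by Woo [Wo] and Teitler [Te].

**Question 1.1:** *Let $f$ and $g$ be forms of degree $d\ge3$ in independent sets of variables. Is $\operatorname{cr}(f+g)=\operatorname{cr}(f)+\operatorname{cr}(g)$?*

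The inequality $\le$ is clear, since we may take the union of two apolar schemes. Teitler proved equality when both forms attain the catalecticant bound in the same degree. Woo proved it when both cactus ranks are computed by a general linear form.

Additivity is known to fail for the border rank of tensors ([Sc], [CGMZ]) and for tensor rank ([Sh]). Shitov has also reported counter examples for Waring rank, see the account in [Li]. These results leave question 1.1 open. An upper bound for border rank need not hold for cactus rank, and neither need a lower bound for rank.

In chapter 2 we enlarge the class of forms for which the answer is positive. We define a lower bound $\rho(f)$ for $\operatorname{cr}(f)$ that contains the bounds used by Woo and Teitler, as well as the bound of Ranestad and Schreyer [RS]. Its main property is that $\rho(f+g)\ge\rho(f)+\rho(g)$. One consequence is the following.

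**Corollary 2.8:** *Let $f_1,\dots,f_n$ be forms of degree $d\ge2$ in independent sets of variables, and assume that their annihilator ideals are complete intersections. Then*
$$\operatorname{cr}(f_1+\dots+f_n)=\operatorname{sr}(f_1+\dots+f_n)=\sum_{i=1}^n\operatorname{cr}(f_i).$$

This applies to all sums of coprime monomials. Their Waring rank was found in [CCG]. Their cactus rank was known when each monomial has an exponent $\ge d/2$, see [Wo], and Teitler [Te] records the general case as open.

Chapter 3 contains our main result. The answer to question 1.1 is negative in every degree.

**Theorem 3.4:** *For every $d\ge3$ there are explicit forms $f$ and $g$ of degree $d$, in independent sets of variables and of arbitrarily large cactus rank, such that*
$$\operatorname{cr}(f)+\operatorname{cr}(g)\ \ge\ \Bigl(1+\frac1{424(d-1)^3}\Bigr)\operatorname{sr}(f+g).$$

Since $\operatorname{cr}\le\operatorname{sr}$, neither rank is additive. The construction lets one local algebra do the work for $f$ and for a part of $g$ at the same time. This produces a mixed term, which we cancel inside the socles of other local algebras that $g$ needs anyway. The harder part is to prove that $g$ alone has no much smaller apolar scheme.

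In chapter 4 we treat tensors of order $d$. We construct $\binom d{\lfloor d/2\rfloor}$ tensors of cactus rank $s$ whose direct sum has smoothable rank at most $(2+\varepsilon)s$.

## 1.1 Forms and apolar schemes

We work over $\mathbb C$. A *form* is a non-zero homogeneous polynomial function on a finite-dimensional vector space $V$. The ring $R=\operatorname{Sym}V$ acts on forms by differentiation, and it is the coordinate ring of the space $\mathbb P(V^*)$ of linear forms. If $x_1,\dots,x_r$ are coordinates on $V$, the dual basis of $V$ is written $\partial_{x_1},\dots,\partial_{x_r}$.

For a form $f$ of degree $d$, let $\operatorname{ann}f=\{D\in R\mid Df=0\}$ and $A_f=R/\operatorname{ann}f$. A finite subscheme $Z\subseteq\mathbb P(V^*)$ is *apolar* to $f$ if its saturated ideal $I_Z$ lies in $\operatorname{ann}f$. It is enough to check this in degree $d$. The least length of an apolar scheme is $\operatorname{cr}(f)$. The least length of an apolar scheme that is a flat limit of reduced schemes is $\operatorname{sr}(f)$.

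If $f$ is a form on $V_1$ and $g$ is a form on $V_2$, we regard $f+g$ as a form on $V_1\oplus V_2$. We need the following description of its apolar algebra.

**Lemma 1.2** ([Kl, lemmas 2.9 and 3.27])**:** *Let $f$ and $g$ as above have degree $d\ge 2$. Then $V_1V_2\subseteq\operatorname{ann}(f+g)$, and the natural map $(A_f)_j\oplus(A_g)_j\to(A_{f+g})_j$ is an isomorphism for $0<j<d$.*

## 1.2 Presentations by finite algebras

It is convenient to replace apolar schemes by their rings of functions, as in [JJ] and [BJR]. All algebras are commutative with unity.

**Definition 1.3:** A *presentation* of a form $f$ of degree $d$ consists of a finite-dimensional algebra $A$, a linear map $\iota:V\to A$ whose image contains an invertible element, and a functional $\varphi:A\to\mathbb C$, such that
$$f(v)=\varphi\bigl(\iota(v)^d\bigr)\quad\text{for all }v\in V.$$

We call $A$ *smoothable* if $A\cong\mathcal A/\tau\mathcal A$ for a $\mathbb C[[\tau]]$-algebra $\mathcal A$ that is free of finite rank, with $\mathcal A[\tau^{-1}]$ reduced. A product of smoothable algebras is smoothable.

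**Lemma 1.4:** *The cactus rank of $f$ is the least dimension of an algebra in a presentation of $f$. If $f$ has a presentation with $A$ smoothable, then $\operatorname{sr}(f)\le\dim A$.*

*Proof:* Let $Z$ be apolar to $f$, and choose $v_0\in V$ vanishing at no point of $Z$. Put $A=\mathcal O(Z)$ and $\iota(v)=v/v_0$. The induced map $R_d\to A$ has kernel $(I_Z)_d$. Hence $D\mapsto Df/d!$ descends to its image, and any extension $\varphi$ to $A$ gives a presentation.

Conversely, take a presentation and a vector $v_0$ with $\iota(v_0)$ invertible. Replace $\iota$ by $\iota(v_0)^{-1}\iota$ and $\varphi(a)$ by $\varphi(\iota(v_0)^da)$. Then $\iota(v_0)=1$, and polarization gives
$$\varphi\bigl(\iota(v_1)\cdots\iota(v_j)\bigr)=\frac1{d!}\,\bigl(v_1\cdots v_j\,v_0^{d-j}\bigr)f\qquad\text{for }j\le d.\tag{1.1}$$
Let $A_0$ be the subalgebra generated by $\iota(V)$. Then $Z=\operatorname{Spec}A_0$ is a subscheme of the affine chart $v_0\ne0$, and it is apolar to $f$ by (1.1).

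If $A=\mathcal A/\tau\mathcal A$ is smoothable, lift $\iota$ to $\mathcal A$ so that $v_0\mapsto1$. The $\mathbb C[[\tau]]$-subalgebra $\mathcal A_0$ generated by the image is free of rank at most $\dim A$. It defines a flat family of subschemes of the chart with reduced generic fiber. The special fiber contains $Z$, because $\mathcal A_0/\tau\mathcal A_0$ maps onto $A_0$. It is therefore apolar to $f$. ∎

**Lemma 1.5:** *For general $v_0\in V$ there is a presentation with $\dim A=\operatorname{cr}(f)$ and $\iota(v_0)=1$. In such a presentation $\iota(V)$ generates $A$, and the bilinear form $\langle a,b\rangle=\varphi(ab)$ is non-degenerate.*

*Proof:* The element $\iota(v_0)$ is invertible for general $v_0$, so we may normalize as above. If $\iota(V)$ generated a proper subalgebra, that subalgebra would give a smaller presentation. The radical of the bilinear form is an ideal inside $\ker\varphi$. If it were non-zero, the quotient would give a smaller presentation. ∎

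# Chapter 2. Positive results

The length of a finite scheme can be read off by dividing its homogeneous coordinate ring by a linear non-zero divisor. Ranestad and Schreyer divide by a form of higher degree, chosen inside $\operatorname{ann}f$. The right degree depends on $f$, which makes their bound hard to use on a sum. We avoid this by using square matrices of linear forms.

## 2.1 The associated number $\rho(f)$

A *linear matrix* of size $\mu$ is a $\mu\times\mu$ matrix $\theta$ with entries in $V=R_1$. For $l\in V^*$, let $l(\theta)$ be the scalar matrix obtained by applying $l$ to each entry. We say that $\theta$ is *invertible on* $X\subseteq\mathbb P(V^*)$ if $l(\theta)$ is invertible for all $[l]\in X$.

**Definition 2.1:** For a form $f$ and a linear matrix $\theta$ of size $\mu$, let
$$\rho(f,\theta)=\frac1\mu\dim\operatorname{coker}\bigl(\theta:A_f^\mu\to A_f^\mu\bigr).$$
Define $\rho(f)=\inf_X\sup_\theta\rho(f,\theta)$. Here $X$ runs over the finite subsets of $\mathbb P(V^*)$, and $\theta$ over the linear matrices, of any size, that are invertible on $X$.

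**Proposition 2.2:** *Every form satisfies $\operatorname{cr}(f)\ge\rho(f)$.*

*Proof:* Let $Z$ be apolar to $f$, let $\Gamma=R/I_Z$, and let $\theta$ be invertible on the support of $Z$. Then $\det\theta$ is a non-zero divisor in $\Gamma$, so $\theta$ is injective on $\Gamma^\mu$. Its cokernel has dimension
$$\mu\sum_{j\ge0}(\dim\Gamma_j-\dim\Gamma_{j-1})=\mu\cdot\operatorname{length}Z.$$
This cokernel maps onto the cokernel of $\theta$ on $A_f^\mu$. Thus $\rho(f,\theta)\le\operatorname{length}Z$ for every such $\theta$. ∎

Our supply of matrices comes from a standard fact about generalized Clifford algebras, cf. [BH]. We will use it again in chapter 3.

**Lemma 2.3:** *For every $q\in R_\delta$, $\delta\ge1$, there is a linear matrix $\theta$ with $\theta^\delta=qI$.*

*Proof:* The form $q$ is a sum of $\delta$th powers of elements of $V$, and we use induction on the number of terms. The case of one term is clear. Let $\zeta$ be a primitive $\delta$th root of unity, let $P$ be the cyclic permutation matrix of size $\delta$, and let $P'=\operatorname{diag}(1,\zeta,\dots,\zeta^{\delta-1})$. Suppose $\theta^\delta=qI$ and $v\in V$. The matrices $\theta\otimes P$ and $vI\otimes P'$ commute up to a primitive $\delta$th root of unity. The intermediate Gaussian binomial coefficients vanish at such a root, so
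$$(\theta\otimes P+vI\otimes P')^\delta=(q+v^\delta)I.\qquad∎$$

**Proposition 2.4:** *Let $f$ be a form.*

(a) *For general $v\in V$ and all $j$ we have $\rho(f)\ge\dim A_f/vA_f\ge\dim(A_f)_j$.*

(b) *If $(\operatorname{ann}f)_\delta$ has no common zero in $\mathbb P(V^*)$, then $\rho(f)\ge\frac1\delta\dim A_f$.*

*Proof:* For (a), a general $v$ is a matrix of size one that is invertible on a given finite set. The second inequality follows by summing $\dim(A_f/vA_f)_i\ge\dim(A_f)_i-\dim(A_f)_{i-1}$ over $i\le j$.

For (b), let $X$ be finite and choose $q\in(\operatorname{ann}f)_\delta$ vanishing at no point of $X$. The matrix $\theta$ of lemma 2.3 is invertible on $X$, and $\theta^\delta$ acts as zero on $A_f^\mu$. Its Jordan blocks there have size at most $\delta$, so there are at least $\frac\mu\delta\dim A_f$ of them. ∎

## 2.2 Sums of sharp forms

**Theorem 2.5:** *Let $f$ and $g$ be forms of degree $d\ge2$ on $V_1$ and $V_2$. Then*
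$$\rho(f+g)\ge\rho(f)+\rho(g).$$

*Proof:* Fix $\varepsilon>0$ and a finite set $X\subseteq\mathbb P(V_1^*\oplus V_2^*)$. Let $X_i\subseteq\mathbb P(V_i^*)$ consist of the non-zero restrictions to $V_i$ of the points of $X$. Add to $X_1$ a non-zero linear form $l=Df$ with $\deg D=d-1$, and add a similar derivative of $g$ to $X_2$.

Choose $\theta_i$ with entries in $V_i$, invertible on $X_i$, such that $\rho(f,\theta_1)>\rho(f)-\varepsilon$ and $\rho(g,\theta_2)>\rho(g)-\varepsilon$. Replacing each by a block sum of copies of itself, we may assume that both have size $\mu$. At any point of $X$, the polynomial $\det(\theta_1+c\theta_2)$ in $c$ has a non-zero constant term or a non-zero term of degree $\mu$. Hence $\theta=\theta_1+c\theta_2$ is invertible on $X$ for general $c\ne0$.

We compare ranks degree by degree. For $1\le j\le d-2$, lemma 1.2 shows that $\theta:(A_{f+g})_j^\mu\to(A_{f+g})_{j+1}^\mu$ is the direct sum of the corresponding maps given by $\theta_1$ on $A_f^\mu$ and by $c\theta_2$ on $A_g^\mu$.

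For $j=0$ and $j=d-1$ the rank of $\theta$ is at most $\mu$, while $\theta_1$ and $\theta_2$ both have rank $\mu$. Indeed, multiplication by $D$ identifies $(A_f)_1\to(A_f)_d\cong\mathbb C$ with $l$. Thus $D\theta_1:(A_f)_0^\mu\to(A_f)_d^\mu$ is the invertible matrix $l(\theta_1)$, and it factors through both of the maps in question. The same argument applies to $\theta_2$.

Altogether, $\operatorname{rank}\theta\le\operatorname{rank}\theta_1+\operatorname{rank}\theta_2-2\mu$. Lemma 1.2 also gives $\dim A_{f+g}=\dim A_f+\dim A_g-2$. Therefore
$$\rho(f+g,\theta)\ge\rho(f,\theta_1)+\rho(g,\theta_2)>\rho(f)+\rho(g)-2\varepsilon.\qquad∎$$

**Definition 2.6:** A form $f$ is *sharp* if $\operatorname{cr}(f)=\rho(f)$.

**Corollary 2.7:** *A sum of sharp forms of degree $d\ge2$ in independent sets of variables is sharp, and its cactus rank is the sum of their cactus ranks.*

*Proof:* By theorem 2.5 and proposition 2.2,
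$$\sum\operatorname{cr}(f_i)=\sum\rho(f_i)\le\rho\Bigl(\sum f_i\Bigr)\le\operatorname{cr}\Bigl(\sum f_i\Bigr)\le\sum\operatorname{cr}(f_i).\qquad∎$$

By proposition 2.4a, this contains the additivity criteria for cactus rank in [Wo] and [Te]. It also covers every form that attains the Ranestad–Schreyer bound, and different summands may attain different bounds.

**Corollary 2.8:** *Let $f_1,\dots,f_n$ be forms of degree $d\ge2$ in independent sets of variables, and assume that their annihilator ideals are complete intersections. Then*
$$\operatorname{cr}(f_1+\dots+f_n)=\operatorname{sr}(f_1+\dots+f_n)=\sum_{i=1}^n\operatorname{cr}(f_i).$$

*Proof:* Suppose $\operatorname{ann}f$ is a complete intersection of degrees $\delta_1\le\dots\le\delta_r$. As observed in [RS], the first $r-1$ generators define an apolar scheme of length $\delta_1\cdots\delta_{r-1}$. It is a limit of reduced complete intersections. Since $\dim A_f=\delta_1\cdots\delta_r$, proposition 2.4b with $\delta=\delta_r$ gives
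$$\rho(f)=\operatorname{cr}(f)=\operatorname{sr}(f)=\delta_1\cdots\delta_{r-1}.$$
Now apply corollary 2.7 and the subadditivity of $\operatorname{sr}$. ∎

**Example 2.9:** A monomial $x_1^{a_1}\cdots x_r^{a_r}$ with $a_1\le\dots\le a_r$ contributes $(a_1+1)\cdots(a_{r-1}+1)$ to the cactus rank of any sum of coprime monomials. For instance, $x_1x_2x_3x_4x_5x_6+y_1^2y_2^2y_3^2$ has cactus rank $32+9=41$. The catalecticant bound is $27$.

For arbitrary forms we still have additivity up to a factor depending on the degree.

**Proposition 2.10:** *If $f=f_1+\dots+f_n$ is a sum of forms of degree $d\ge2$ in independent sets of variables, then $\sum\operatorname{cr}(f_i)\le(d+1)\operatorname{cr}(f)$.*

*Proof:* The algebra $A_{f_i}$ gives a presentation of $f_i$, as in [BR]. Take $\iota(v)=v+l(v)\cdot1$ for any linear form $l\neq0$, and let $\varphi$ be $D\mapsto Df_i/d!$ in degree $d$ and zero in lower degrees. By lemma 1.2,
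$$\sum\operatorname{cr}(f_i)\le\sum\dim A_{f_i}=2n+\sum_{0<j<d}\dim(A_f)_j.$$
Finally, $n\le\dim(A_f)_1$, and $\dim(A_f)_j\le\operatorname{cr}(f)$ for all $j$. ∎

# Chapter 3. Counter examples

We first construct the algebras that will present $f+g$. In section 3.2 we define the two forms and prove the easier estimates. Section 3.3 contains the lower bound for $\operatorname{cr}(g)$.

## 3.1 Two smoothable algebras

Both algebras are obtained by shrinking a finite set of points to the origin.

**Lemma 3.1:** *Let $Q$ be a polynomial ring graded by positive integer weights, and let $\psi:Q\to\mathbb C$ vanish on $Q_j$ for all $j\ne\delta$. Suppose there are a finite set $X$ of points and scalars $c_x$ such that $\psi(P)=\sum_{x\in X}c_xP(x)$ for all $P$ of degree at most $\delta$. Then $\psi$ factors through a smoothable graded quotient of $Q$ of dimension $|X|$.*

*Proof:* Let $F_j\subseteq\mathbb C^X$ be the image of $Q_{\le j}$. The algebra $\bigoplus_jF_j\tau^j\subseteq\mathbb C^X[\tau]$ is free of rank $|X|$ over $\mathbb C[\tau]$, and it becomes $\mathbb C^X[\tau^{\pm1}]$ when $\tau$ is inverted. Its special fiber $\bigoplus_j F_j/F_{j-1}$ is thus a smoothable graded quotient of $Q$. If $P\in Q_\delta$ maps to zero there, then $P$ agrees on $X$ with some $P'$ of lower degree. Hence $\psi(P)=\psi(P')=0$. ∎

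The first algebra is the well known one behind the Coppersmith–Winograd tensor [CW].

**Lemma 3.2:** *For every $M\ge1$ there is a smoothable graded algebra $C$ of dimension $M+2$, with generators $\upsilon_1,\dots,\upsilon_M$ of degree one, and a functional $\psi_C$ supported in degree two such that $\psi_C(\upsilon_i\upsilon_j)=\delta_{ij}$.*

*Proof:* Let $X$ be $M+2$ general points in $\mathbb C^M$. There are non-zero scalars $c_x$ with $\sum c_xP(x)=0$ whenever $\deg P\le1$. The bilinear form $\sum c_xP(x)P'(x)$ on $\mathbb C^X$ is non-degenerate, and the functions of degree at most one form the hyperplane $1^\perp$. The radical of this hyperplane is $\mathbb C\cdot1$, so the form is non-degenerate on the linear functions. Choose an orthonormal basis $\upsilon_1,\dots,\upsilon_M$ for them and apply lemma 3.1. ∎

For the second algebra, fix integers $a,b,p\ge1$. Let $\Omega$ be the set of $a\times b$ matrices with entries in $\{1,\dots,p\}$, and let $s=|\Omega|=p^{ab}$. Let $Q$ be the polynomial ring with one block of variables for each row and one for each column:
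$$\xi_{i,r}\quad(1\le i\le a,\ r\in\{1,\dots,p\}^b),\qquad\eta_{j,c}\quad(1\le j\le b,\ c\in\{1,\dots,p\}^a).$$
For $\omega\in\Omega$, put
$$\xi^\omega=\prod_{i=1}^a\xi_{i,\,\text{row }i\text{ of }\omega},\qquad\eta^\omega=\prod_{j=1}^b\eta_{j,\,\text{column }j\text{ of }\omega}.$$
Define $\psi:Q\to\mathbb C$ to be $1$ on each monomial $\xi^\omega\eta^\omega$ and $0$ on all other monomials. It vanishes unless the degree in every block is one, and
$$\psi(\xi^\omega\eta^{\omega'})=\delta_{\omega\omega'}.\tag{3.1}$$
In the language of [CGMZ], $\psi$ is the graph tensor of a complete bipartite graph.

**Proposition 3.3:** *Let $\gamma(a,b)=ab(2a+2b)^{a+b}$. The functional $\psi$ factors through a smoothable local quotient $B$ of $Q$, in which all variables are nilpotent, with*
$$\dim B\le\Bigl(2+\frac{\gamma(a,b)}p\Bigr)s.$$

*Proof:* Give the $\xi$'s weight $b$ and the $\eta$'s weight $a$. Then $\psi$ is supported in degree $2ab$. Let $P$ have degree at most $2ab$. Write $P=\sum P_{\mathbf m,\mathbf n}$, where $P_{\mathbf m,\mathbf n}$ has degree $m_i$ in the $i$th row block and degree $n_j$ in the $j$th column block. The multidegrees that occur satisfy
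$$\frac1a\sum_im_i+\frac1b\sum_jn_j\le2.\tag{3.2}$$

Let $\pi_\omega$ be the point where the variables in $\xi^\omega\eta^\omega$ equal $1$ and all others vanish. Let $\pi'_\omega$ be obtained from it by changing the sign of the first row block. Then
$$\frac12\sum_\omega\bigl(P(\pi_\omega)-P(\pi'_\omega)\bigr)=\sum_{(\mathbf m,\mathbf n):\ m_1\text{ odd}}\ \sum_\omega P_{\mathbf m,\mathbf n}(\pi_\omega).\tag{3.3}$$
The multidegree $(1,\dots,1)$ contributes $\psi(P)$.

Every other multidegree in (3.3) has $m_i+n_j\le1$ for some pair $(i,j)$. Otherwise $\min m_i+\min n_j\ge2$, and (3.2) forces $m_i=m_1$ and $n_j=2-m_1$ for all $i$ and $j$. As $m_1$ is odd, this is the multidegree $(1,\dots,1)$.

For such a pair, divide $\Omega$ into $s/p$ classes of matrices that agree outside the entry $(i,j)$. The $p$ points $\pi_\omega$ in a class differ only in the $i$th row block and the $j$th column block. The polynomial $P_{\mathbf m,\mathbf n}$ has total degree at most one in these two blocks. Its sum over the class is therefore $p$ times its value at the barycenter of the class.

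By (3.2), all $m_i$ and $n_j$ are less than $2a+2b$. Hence the value of $P_{\mathbf m,\mathbf n}$ at a point is a fixed linear combination of the values of $P$ at the points obtained by scaling each block by a $(2a+2b)$th root of unity.

Let $X$ consist of the points $\pi_\omega$ and $\pi'_\omega$, together with all these rescalings of the at most $abs/p$ barycenters. Then $|X|\le2s+\gamma(a,b)s/p$, and (3.3) expresses $\psi(P)$ as a fixed linear combination of values of $P$ on $X$. Lemma 3.1 finishes the proof. ∎

## 3.2 The forms $f$ and $g$

For the rest of this chapter we fix $d\ge3$ and put
$$k=d-1,\qquad a=b=k,\qquad p\ge8\gamma(k,k),\qquad s=p^{k^2},\qquad M=52k^2.$$
Let $\mathcal J=\{(\omega,t)\mid\omega\in\Omega,\ t\in\mathbb C,\ t^k=1\}$, and let $m=|\mathcal J|=ks$.

The variables of $f$ are $x_{i,r}$, indexed like the $\xi_{i,r}$, and $w_\omega$ for $\omega\in\Omega$. The variables of $g$ are $y_{j,c}$, indexed like the $\eta_{j,c}$, together with $e$, $z_\omega$ for $\omega\in\Omega$, and $u_{\alpha,1},\dots,u_{\alpha,M}$ for $\alpha\in\mathcal J$. The monomials $x^\omega$ and $y^\omega$ of degree $k$ are defined like $\xi^\omega$ and $\eta^\omega$. For $\alpha=(\omega,t)$, let
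$$l_\alpha=e+tz_\omega,\qquad q_\alpha=u_{\alpha,1}^2+\dots+u_{\alpha,M}^2.$$
Our two forms are
$$f=\sum_{\omega\in\Omega}w_\omega x^\omega,\qquad g=\sum_{\omega\in\Omega}z_\omega y^\omega+\sum_{\alpha\in\mathcal J}l_\alpha^{d-2}q_\alpha.$$

**Theorem 3.4:** *The forms $f$ and $g$ satisfy*

(a) $\operatorname{cr}(f)\ge2s$,

(b) $\operatorname{sr}(f+g)\le m(M+2)+2s+s/8$,

(c) $\operatorname{cr}(g)\ge m(M+2)+s/4$.

*In particular,*
$$\operatorname{cr}(f)+\operatorname{cr}(g)\ge\Bigl(1+\frac1{424k^3}\Bigr)\operatorname{sr}(f+g).$$

The last statement follows from the other three. They give a difference of at least $s/8$, while $\operatorname{sr}(f+g)\le(52k^3+2k+\frac{17}8)s\le53k^3s$.

Given a presentation and a variable $x$, we write $\bar x=\iota(\partial_x)$. We extend this notation to monomials.

*Proof of (a) and (b):* Take a presentation of $f$ as in lemma 1.5. By (1.1),
$$\langle\bar w_\omega,\bar w_{\omega'}\rangle=0\quad\text{and}\quad\langle\bar w_\omega,\bar x^{\omega'}\rangle=\delta_{\omega\omega'}/d!.$$
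The $2s$ elements $\bar w_\omega,\bar x^\omega$ have an invertible Gram matrix, so they are linearly independent. This proves (a).

For (b) we present $f+g$ by the smoothable algebra $B\times C^m$, where $C^m$ is a product of $m$ copies of $C$. Its dimension is at most $2s+s/8+m(M+2)$. In terms of the coordinates of $v$, the component of $\iota(v)$ in $B$ is
$$\iota_B=e\cdot1+\sum_{i,r}x_{i,r}\xi_{i,r}+\sum_{j,c}y_{j,c}\eta_{j,c}+\sum_\omega z_\omega\xi^\omega+\sum_\omega w_\omega\eta^\omega.$$
Consider a term of $\iota_B^d$ on which $\psi$ is non-zero. Its row blocks come from $k$ of the $x$-terms or from one $z$-term. Its column blocks come from $k$ of the $y$-terms or from one $w$-term. We cannot use both $x$-terms and $y$-terms, since $2k>d$. By (3.1), the three remaining cases give
$$\frac1{d!}\psi(\iota_B^d)=f+\sum_\omega z_\omega y^\omega+\frac{e^{d-2}}{(d-2)!}\sum_\omega z_\omega w_\omega.\tag{3.4}$$

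In the copy of $C$ indexed by $\alpha=(\omega,t)$, let
$$\iota_\alpha=l_\alpha\cdot1+\sum_iu_{\alpha,i}\upsilon_i-\frac{t^{-1}w_\omega}{2\,k!}\,\upsilon_1^2.$$
Then
$$\binom d2^{-1}\psi_C(\iota_\alpha^d)=l_\alpha^{d-2}q_\alpha-\frac{t^{-1}l_\alpha^k\,w_\omega}{k\cdot k!}.\tag{3.5}$$
Since $k\ge2$, we have $\sum_{t^k=1}t^{-1}(e+tz_\omega)^k=k^2e^{k-1}z_\omega$. The last terms in (3.5), summed over $\alpha$, therefore cancel the last term in (3.4). The total is $f+g$. Finally, $\partial_e$ maps to $1$ in every factor, so we have a presentation, and lemma 1.4 gives (b). ∎

**Remark 3.5:** Adjoining auxiliary summands in order to cancel mixed terms is an idea from Shitov's counter example for tensor rank [Sh]. There the cost of the auxiliary summands is determined by the substitution method, which removes one point at a time from a reduced scheme. We must handle arbitrary finite schemes, and the next section does this by locating their support.

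## 3.3 The lower bound for $g$

Fix a presentation $(A,\iota,\varphi)$ of $g$ as in lemma 1.5, with $l_\alpha(v_0)\ne0$ for all $\alpha$. Let $\lambda_\alpha=l_\alpha/l_\alpha(v_0)$. Orthogonal complements are taken with respect to $\langle\ ,\ \rangle$.

Let $U_\alpha$ be the span of $\bar u_{\alpha,1},\dots,\bar u_{\alpha,M}$, and let $U=\sum_\alpha U_\alpha$. Equation (1.1) gives
$$\varphi\bigl(\iota(v)\,\bar u_{\alpha,i}\,\bar u_{\alpha',i'}\bigr)=\delta_{\alpha\alpha'}\delta_{ii'}\binom d2^{-1}l_\alpha(v_0)^{d-2}\lambda_\alpha(v).$$
Putting $v=v_0$, we see that $U$ is non-degenerate of dimension $mM$. Thus $A=U\oplus U^\perp$. The same equation shows that
$$\iota(v)\,u\equiv\lambda_\alpha(v)\,u\pmod{U^\perp}\qquad\text{for }v\in V\text{ and }u\in U_\alpha.\tag{3.6}$$
Let $c=\dim U^\perp$. We must prove that $c\ge2m+s/4$.

The algebra $A$ is a product of local algebras, one for each homomorphism $\chi:A\to\mathbb C$. Since $\iota(V)$ generates $A$, the linear form $\chi\circ\iota$ determines $\chi$. This linear form takes the value $1$ at $v_0$.

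**Definition 3.6:** An index $\alpha\in\mathcal J$ is *good* if $\lambda_\alpha=\chi_\alpha\circ\iota$ for a homomorphism $\chi_\alpha$ whose local factor $A_\alpha$ has dimension at least two. Otherwise $\alpha$ is *bad*. We let $\beta$ be the number of bad indices.

We first show that few indices are bad, unless $c$ is large.

**Lemma 3.7:** *We have $\beta\le\dfrac{kc}{M-k}$.*

*Proof:* The set $\{[l_\alpha]\mid\alpha\in\mathcal J\}$ is the common zero set of all $\partial_{y_{j,c}}$ and $\partial_{u_{\alpha,i}}$, the products $\partial_{z_\omega}\partial_{z_{\omega'}}$ with $\omega\ne\omega'$, and $\partial_e^k-\sum_\omega\partial_{z_\omega}^k$. To cut out the bad points alone, we add the equation
$$\partial_{z_\omega}\prod_{t:\ (\omega,t)\text{ bad}}(\partial_{z_\omega}-t\partial_e)$$
for each $\omega$ that occurs in fewer than $k$ bad indices. All these equations have degree at most $k$. Hence there is a $q\in R_k$ that vanishes at every bad $\lambda_\alpha$, and at none of the other points $\chi\circ\iota$.

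By lemma 2.3, choose a linear matrix $\theta$ of size $\mu$ with $\theta^k=qI$. It acts on $A^\mu$ through $\iota$. The image of $q$ is invertible in every local factor of $A$, except those lying over bad points. There are at most $\beta$ such factors, and each has dimension one. So the kernel of $\theta$ on $A^\mu$ has dimension at most $\mu\beta$.

Let $K=\{u\in U^\mu\mid\theta u\in(U^\perp)^\mu\}$. The previous paragraph gives $\dim K\le\mu c+\mu\beta$. By (3.6),
$$K=\bigoplus_\alpha\ \ker\lambda_\alpha(\theta)\otimes U_\alpha.$$
If $\alpha$ is bad, then $\lambda_\alpha(\theta)^k=0$, so its kernel has dimension at least $\mu/k$. It follows that $\beta M/k\le c+\beta$. ∎

For each good $\alpha$, let $1_\alpha$ be the idempotent of $A_\alpha$, and choose a non-zero element $\sigma_\alpha$ in the socle of $A_\alpha$. Then $a\sigma_\alpha=\chi_\alpha(a)\sigma_\alpha$ for all $a\in A$. Let $S$ be the span of the $\sigma_\alpha$. It is an ideal of dimension $m-\beta$, and
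$$a\in S^\perp\quad\text{whenever }\chi_\alpha(a)=0\text{ for all good }\alpha.\tag{3.7}$$

Let $Y$ be the span of the $\bar y_{j,c}$. Let $N$ be the span of all products $y\,\iota(v_1)\cdots\iota(v_{d-2})$ with $y\in Y$ and $v_i\in V$, and put
$$n=\dim\,(N+S)/S.$$
The next two lemmas bound $n$ from above and from below.

**Lemma 3.8:** *We have $n\le c-2(m-\beta)$.*

*Proof:* The form $l_\alpha$ involves no $y$- or $u$-variable, so every $\chi_\alpha$ vanishes on $N$ and on $U$. It also vanishes on $S$. Indeed, $\sigma_\alpha$ lies in the maximal ideal of $A_\alpha$, because $\dim A_\alpha\ge2$. By (3.7), $S$ is orthogonal to $N+S+U$.

No term of $g$ contains both a $y$-variable and a $u$-variable, so $N$ is orthogonal to $U$ by (1.1). Hence
$$N+S\subseteq(S+U)^\perp.$$
Since $S\subseteq U^\perp$, we have $S\cap U=0$, and the right-hand side has dimension $c-(m-\beta)$. The left-hand side has dimension $n+m-\beta$. ∎

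**Lemma 3.9:** *We have $n\ge s/3$.*

*Proof:* Let $J$ be the set of good $\alpha$ such that $1_\alpha Y\not\subseteq\mathbb C\sigma_\alpha$. We prove that $s\le n+|J|$ and that $|J|\le2n$.

*Step 1.* Let $P\subseteq N$ be the span of the products $\bar y^\omega$. By (1.1) we have $\langle\bar y^\omega,\bar z_{\omega'}\rangle=\delta_{\omega\omega'}/d!$, so $\dim P=s$.

If $\alpha$ is good and not in $J$, then $1_\alpha Y\cdot Y\subseteq\sigma_\alpha Y=0$. Each $\bar y^\omega$ has $k\ge2$ factors from $Y$, so $1_\alpha P=0$. Therefore $P\cap S$ lies in the span of the $\sigma_\alpha$ with $\alpha\in J$. This gives $s\le n+|J|$.

*Step 2.* For $\alpha\in J$, the module $(1_\alpha YA+\mathbb C\sigma_\alpha)/\mathbb C\sigma_\alpha$ over the local ring $A_\alpha$ is non-zero. It therefore maps onto the residue field. Composing with multiplication by $1_\alpha$, we get a non-zero functional $h_\alpha$ on the ideal $YA+S$. It vanishes on $S$, and
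$$h_\alpha(aa')=\chi_\alpha(a)h_\alpha(a')\qquad\text{for }a\in A\text{ and }a'\in YA+S.$$
In particular $h_\alpha$ is non-zero on $Y$. It induces a functional on $(N+S)/S$, and
$$h_\alpha\bigl(y\,\iota(v)^{k-1}\bigr)=h_\alpha(y)\,\lambda_\alpha(v)^{k-1}\qquad\text{for }y\in Y\text{ and }v\in V.\tag{3.8}$$

Choose $J'\subseteq J$ by removing one index $(\omega,t)$ for each $\omega$ that occurs $k$ times in $J$. Then $|J'|\ge\frac{k-1}k|J|\ge\frac12|J|$.

We claim that the powers $l_\alpha^{k-1}$ with $\alpha\in J'$ are linearly independent. Write a relation as $\sum_\omega F_\omega(e,z_\omega)=0$, by collecting the terms with the same $\omega$. The variable $z_\omega$ occurs only in $F_\omega$, so $F_\omega$ is a multiple of $e^{k-1}$. This is a relation between the $(k-1)$th powers of at most $k$ pairwise non-proportional binary linear forms, namely $e$ and the forms $e+tz_\omega$ that occur. Such powers are independent, which proves the claim.

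Now suppose that $\sum_{\alpha\in J'}c_\alpha h_\alpha$ vanishes on $N$. By (3.8) and the claim, $c_\alpha h_\alpha(y)=0$ for all $\alpha\in J'$ and $y\in Y$. Thus every $c_\alpha$ is zero. Hence $|J'|\le n$, and $|J|\le2n$. ∎

*Proof of theorem 3.4(c):* Lemmas 3.7, 3.8 and 3.9 give
$$2m+\frac s3\le c+2\beta\le c\,\frac{M+k}{M-k}.$$
Since $m=ks$ and $M=52k^2$,
$$c\ge\Bigl(2k+\frac13\Bigr)\Bigl(1-\frac2{52k+1}\Bigr)s\ge\Bigl(2k+\frac14\Bigr)s.$$
The last inequality is equivalent to $48k+8\le52k+1$, which holds for $k\ge2$. Therefore $\operatorname{cr}(g)=mM+c\ge m(M+2)+s/4$. ∎

**Remark 3.10:** By theorem 3.4 and proposition 2.10, the supremum of $\sum\operatorname{cr}(f_i)/\operatorname{cr}(\sum f_i)$ in degree $d$ lies between $1+\frac1{424(d-1)^3}$ and $d+1$. We have not determined it. Nor do we know whether adding a single power of a new variable always raises the cactus rank, as it does for Waring rank by [CCC].

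# Chapter 4. Generalizations

Strassen's problem was first posed for tensors, and we end by considering that case. Here the algebra $B$ can be shared by many summands, and no mixed terms appear.

A *tensor of order $d$* is a non-zero multilinear form $T$ on $V_1\times\dots\times V_d$. Its cactus rank is the least length of a finite subscheme of the Segre variety $\prod_i\mathbb P(V_i^*)$ whose linear span contains $T$. Smoothable rank is defined in the same way, with limits of reduced schemes.

A presentation of $T$ consists of an algebra $A$, a functional $\varphi$, and linear maps $\iota_i:V_i\to A$, each with an invertible element in its image, such that
$$T(v_1,\dots,v_d)=\varphi\bigl(\iota_1(v_1)\cdots\iota_d(v_d)\bigr).$$
Lemma 1.4 holds for tensors with the same proof, using a product of affine charts.

For $S\subseteq\{1,\dots,d\}$, let $r_S(T)$ be the rank of $T$ as a bilinear form on $\bigotimes_{i\in S}V_i\times\bigotimes_{i\notin S}V_i$. This bilinear form factors through any presenting algebra, so $r_S(T)\le\operatorname{cr}(T)$.

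**Theorem 4.1:** *Let $d\ge3$, $\nu=\binom d{\lfloor d/2\rfloor}$ and $\varepsilon>0$. There are an integer $s$ and explicit tensors $T_1,\dots,T_\nu$ of order $d$, each of rank and cactus rank $s$, such that*
$$\operatorname{sr}(T_1\oplus\dots\oplus T_\nu)\le(2+\varepsilon)s.$$
*In particular, neither cactus rank nor smoothable rank is additive for tensors of order $d$.*

*Proof:* Let $\mathcal S$ be the family of subsets of $\{1,\dots,d\}$ of size $\lfloor d/2\rfloor$. We apply proposition 3.3 with rows and columns indexed as follows. The rows are the functions $h:\mathcal S\to\{1,\dots,d\}$ with $h(S)\in S$ for all $S$. The columns are the functions with $h(S)\notin S$ for all $S$. Let $a$ and $b$ be the numbers of rows and columns, and choose $p\ge\gamma(a,b)/\varepsilon$.

For $S\in\mathcal S$ and $1\le i\le d$, let $\Pi(S,i)$ be the set of rows or columns $h$ with $h(S)=i$. It is non-empty. It consists of rows if $i\in S$, and of columns if $i\notin S$. For fixed $S$ these $d$ sets partition the rows and columns.

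Let $V_{S,i}\subseteq Q$ be spanned by the monomials of degree one in each block belonging to $\Pi(S,i)$, and of degree zero in the other blocks. Define
$$T_S(v_1,\dots,v_d)=\psi(v_1\cdots v_d)=\sum_{\omega\in\Omega}v_1(\pi_\omega)\cdots v_d(\pi_\omega),\qquad v_i\in V_{S,i}.$$
This tensor has rank at most $s$, and $r_S(T_S)=s$ by (3.1). So its rank and its cactus rank both equal $s$.

Suppose that $I\subseteq\{1,\dots,d\}$, that $v_i\in V_{S_i,i}$ for $i\in I$, and that $\psi\bigl(\prod_{i\in I}v_i\bigr)\ne0$. We claim that $I=\{1,\dots,d\}$ and that all $S_i$ are equal.

The sets $\Pi(S_i,i)$ must partition the rows and columns. Two sets of rows $\Pi(S,i)$ and $\Pi(S',i')$ with $S\ne S'$ always meet, since the values $h(S)$ and $h(S')$ can be chosen independently. Hence the rows are covered by the sets $\Pi(S,i)$, $i\in S$, for a single $S$. Likewise, the columns are covered by the sets $\Pi(S',i)$, $i\notin S'$, for a single $S'$. No index $i$ is used twice, so $S\subseteq S'$. The two sets have the same size, so they are equal, and the claim follows.

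Let $V_i$ be the external direct sum $\bigoplus_SV_{S,i}$, and choose a non-zero linear form $l_i$ on $V_i$. For $v=(v_S)\in V_i$, put
$$\iota_i(v)=l_i(v)\cdot1+\sum_Sv_S\in B.$$
This element is invertible when $l_i(v)\ne0$. By the claim, $\psi\bigl(\iota_1(v_1)\cdots\iota_d(v_d)\bigr)$ is the direct sum of the $T_S$. Since $B$ is smoothable of dimension at most $(2+\varepsilon)s$, the inequality follows. The last statement holds because $\nu\ge3$. ∎

The ratio in theorem 4.1 approaches $\nu/2$, which is of the order $2^d/\sqrt d$. The next proposition shows that the exponential rate cannot be improved.

**Proposition 4.2:** *If $T=T_1\oplus\dots\oplus T_n$ has order $d\ge 2$, then $\sum_j\operatorname{cr}(T_j)\le2^d\operatorname{cr}(T)$.*

*Proof:* Regard $T_j$ as a form on the direct sum of its $d$ spaces. Its apolar algebra has one multigraded piece for each $S\subseteq\{1,\dots,d\}$, of dimension $r_S(T_j)$. This algebra presents $T_j$, with $\iota_i(v)=v+l_i(v)\cdot1$ as in proposition 2.10. Hence $\operatorname{cr}(T_j)\le\sum_Sr_S(T_j)$.

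If $S$ is non-empty and proper, then $\sum_jr_S(T_j)=r_S(T)\le\operatorname{cr}(T)$. For the two remaining sets the sum equals $n$, and $n\le r_{\{1\}}(T)\le\operatorname{cr}(T)$. ∎

**Remark 4.3:** Schönhage's pair [Sc] does not give a counter example for cactus rank. It consists of the outer product, of format $n_1\times n_2\times n_1n_2$, and an inner product, of format $n\times n\times1$. Take a minimal presentation of their direct sum, normalized so that $1\in\iota_1(V_1)$. The subspaces $\iota_2(V_2)$ and $\iota_3(V_3)$ have dimensions $n_2+n$ and $n_1n_2+1$. The non-degenerate form $\varphi(ab)$ pairs them with rank at most $n_2+1$. Sylvester's inequality gives $\dim A\ge n_1n_2+n$, which is the sum of the two ranks.

# Bibliography

[BB] W. Buczyńska and J. Buczyński, *Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes*, J. Algebraic Geom. 23 (2014).

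[BH] J. Backelin and J. Herzog, *On Ulrich-modules over hypersurface rings*, in Commutative Algebra, MSRI Publ. 15, Springer, 1989.

[BJR] A. Bernardi, J. Jelisiejew and O. Reig Fité, *Hankel and multiplication tensor completions for cactus rank*, arXiv:2606.30600.

[BR] A. Bernardi and K. Ranestad, *On the cactus rank of cubic forms*, J. Symbolic Comput. 50 (2013).

[Bu] J. Buczyński, *Cactus barriers*, arXiv:2602.11309.

[CCC] E. Carlini, M. V. Catalisano and L. Chiantini, *Progress on the symmetric Strassen conjecture*, J. Pure Appl. Algebra 219 (2015), 3149–3157.

[CCG] E. Carlini, M. V. Catalisano and A. V. Geramita, *The solution to the Waring problem for monomials and the sum of coprime monomials*, J. Algebra 370 (2012).

[CGMZ] M. Christandl, F. Gesmundo, M. Michałek and J. Zuiddam, *Border rank non-additivity for higher order tensors*, arXiv:2007.05458.

[CW] D. Coppersmith and S. Winograd, *Matrix multiplication via arithmetic progressions*, J. Symbolic Comput. 9 (1990).

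[Ga] M. Gałązka, *Vector bundles give equations of cactus varieties*, Linear Algebra Appl. 521 (2017).

[IK] A. Iarrobino and V. Kanev, *Power Sums, Gorenstein Algebras, and Determinantal Loci*, Lecture Notes in Math. 1721, Springer, 1999.

[JJ] J. Jagiełła and J. Jelisiejew, *Unrestrictions and concise secant varieties*, arXiv:2604.24879.

[Kl] J. Kleppe, *Additive Splittings of Homogeneous Polynomials*, thesis, University of Oslo, 2005, arXiv:1307.3532.

[Li] J. Li, *Upper bounds on the Strassen CP rank gap and symmetric rank gap of third-order tensors*, arXiv:2611.04502.

[RS] K. Ranestad and F.-O. Schreyer, *On the rank of a symmetric form*, J. Algebra 346 (2011).

[Sc] A. Schönhage, *Partial and total matrix multiplication*, SIAM J. Comput. 10 (1981).

[Sh] Y. Shitov, *Counterexamples to Strassen's direct sum conjecture*, Acta Math. 222 (2019).

[St] V. Strassen, *Vermeidung von Divisionen*, J. Reine Angew. Math. 264 (1973).

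[Te] Z. Teitler, *Sufficient conditions for Strassen's additivity conjecture*, Illinois J. Math. 59 (2015), 1071–1085.

[Wo] Y. Woo, *Some cases on Strassen additive conjecture*, arXiv:1406.2213.
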